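\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{thm-main}{Theorem \ref{thm-main}}
\newtheorem*{thm-class}{Theorem \ref{thm-class}}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

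\begin{document}

\title{Xiao's conjecture for trigonal fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the modified Xiao conjecture $q_f\leq \frac g2+1$ for all fibred surfaces with trigonal general fibre, and Xiao's original inequality $q_f\leq\frac{g+1}2$ for those of genus $g\geq13$. Both bounds are false for the rank $u_f$ of the flat unitary summand of the Hodge bundle. We determine exactly how they fail: for $g\geq5$, the only trigonal families with $u_f>\frac g2+1$ are cyclic covers of Catanese--Dettweiler type.
\end{abstract}

\section{Introduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface, with fibres of genus $g\geq2$. Its relative irregularity $q_f=q(S)-g(B)$ is the dimension of the fixed part of the Jacobians of the fibres. Beauville \cite{Be} showed that $q_f=g$ only for trivial fibrations, and the main question about $q_f$ is the following.

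\begin{conjecture}[modified Xiao's conjecture]\label{conj}
Every non-trivial fibration satisfies $q_f\leq\frac g2+1$.
\end{conjecture}

Xiao proved that $q_f\leq\frac{5g+1}6$ for non-isotrivial fibrations \cite{X1}. He originally expected
\begin{equation}\label{eq-xiao}
q_f\leq\frac{g+1}2,
\end{equation}
which he established for $B=\mP^1$ \cite{X2}. Inequality (\ref{eq-xiao}) also holds for non-trivial isotrivial fibrations \cite{Se} and for hyperelliptic or bielliptic ones \cite{Cai}. Pirola \cite{Pi2} found a counterexample with $g=4$, $q_f=3$, and Albano and Pirola \cite{AP} found others with $q_f=\frac g2+1$. Building on the supporting divisors of Gonz\'alez-Alonso \cite{Go}, Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN} proved that $q_f\leq g-c_f$ for non-isotrivial $f$, where $c_f$ is the Clifford index of a general fibre. This settles Conjecture \ref{conj} when $c_f$ is maximal. Plane quintics are treated in \cite{FNP}.

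For trigonal fibres the bound of \cite{BGN} gives nothing beyond Beauville's. Deformations of rank one of trigonal curves are studied in \cite{BPZ}, and the case of genus $5$ is due to Martin \cite{Ma}. In arbitrary genus there is a real obstruction. Arguments that are local on $B$ do not distinguish $q_f$ from the rank $u_f\geq q_f$ of the flat unitary summand of $f_*\omega_{S/B}$ (see \cite{GST}). But the trigonal families
\begin{equation}\label{eq-CD}
y^N=x(x-1)(x-c),\qquad c\text{ variable},
\end{equation}
which belong to the class studied by Catanese and Dettweiler \cite{CD}, have $u_f$ close to $\frac23g$ (see Lu \cite{Lu}, or the Appendix). Our main result is the conjecture for trigonal fibrations of every genus.

\begin{thm-main}
Let $f:S\to B$ be a non-trivial fibration of genus $g$ whose general fibre is trigonal. Then $q_f\leq\frac g2+1$. If $g\geq13$, then $q_f\leq\frac{g+1}2$.
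\end{thm-main}

Together with \cite{Cai,FNP}, this proves Conjecture \ref{conj} whenever $c_f\leq1$. We do not prove it for fibres of higher gonality. We overcome the obstruction above by showing that the families (\ref{eq-CD}) are its only source.

\begin{thm-class}
Let $f$ be a non-isotrivial fibration of genus $g\geq5$ with trigonal general fibre. Suppose that $u_f>\frac g2+1$, or that $u_f=\frac g2+1$ and $g\geq14$. Then, over some disc in $B$, $f$ is a family of the form (\ref{eq-CD}).
\end{thm-class}

Theorem \ref{thm-main} then follows because the fixed part, unlike the unitary summand, is defined over $\mathbb Q$.

The proof occupies two sections. In Section \ref{sect-forms} we show that the primitives of the flat forms satisfy a $2\times2$ first-order system $\partial_tp=P\,\partial_yp$, and that a large space of solutions leaves very few possibilities for the singularities of $P$. The starting point is the vanishing of traces of holomorphic forms, as in Pirola's work on hyperelliptic curves \cite{Pi1} and in \cite{BPS}. We apply it to the adjoint forms of Collino and Pirola \cite{CP}. In Section \ref{sect-char} we attach a rational $1$-form to the characteristics of the system. A degree count shows that this form is closed, and the residue theorem then leads to equation (\ref{eq-CD}). The Appendix computes $u_f$ and bounds $q_f$ for these families.

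\section{Closed forms on a family of trigonal curves}\label{sect-forms}

Until the proof of Theorem \ref{thm-class} is complete, $f$ satisfies its hypotheses. Writing $u=u_f$, this means that
\begin{equation}\label{eq-hyp}
2u=g+2+\epsilon,\qquad\text{where either } \epsilon\geq1 \text{ and } u\geq4,\quad\text{or } \epsilon=0\text{ and }u\geq8 .
\end{equation}

\subsection{General setting}

Let $T\subset B$ be a small disc with coordinate $t$, over which the trigonal pencils define a finite map $\pi:S_T\to\mP^1\times T$ of degree $3$. Let $k$ be the field of meromorphic functions on $T$. We regard the family as a curve $F$ over $k$, with a map $\pi$ to $\mP^1_k$. We replace $T$ by a smaller disc whenever convenient, so that the finitely many points of $\mP^1$ which play a role are disjoint sections $y=y_0(t)$. Here $y$ is a coordinate on $\mP^1$. A prime denotes $\partial_y$, and a dot denotes $\partial_t$.

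The flat sections of the unitary summand are the families of holomorphic forms with constant periods. Integrating such a family along the fibres and differentiating on $S_T$ gives a closed holomorphic $1$-form, unique up to forms coming from $T$ (see \cite{PT,GST}). Its trace is holomorphic on $\mP^1\times T$, so it comes from $T$, and we normalize it to be zero. We obtain a $u$-dimensional complex vector space $V$ of closed forms of trace zero. The space $V_k=V\otimes k$ injects into $H^0(F,\omega_F)$.

The next lemma is the tubular Castelnuovo--de Franchis theorem of \cite{GST}.

\begin{lemma}\label{lem-CdF}
Suppose that $V'\subseteq V$ has dimension at least $2$ and that all wedge products of its elements vanish. Then $V'$ is pulled back from a fixed compact curve $Y$ by maps $F_t\to Y$ of degree at least $2$. In particular $2\dim V'\leq g+1$.
\end{lemma}
\begin{proof}
Let $\omega_i$ be a basis, and write $\omega_i=z_i\omega_1$. Since the forms are closed, $dz_i\wedge\omega_1=0$. Writing $dz_2=\phi\,\omega_1$, we also get $d\phi\wedge\omega_1=0$. So the map given by $\phi$ and the $z_i$ has rank one. It is non-constant on the fibres, hence sends all of them onto the same curve, and we take for $Y$ its normalization. The degree is not $1$ because $f$ is not isotrivial. The last claim is Riemann--Hurwitz.
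\end{proof}

Let $\caR$ be the $2$-dimensional $k(y)$-vector space of functions of trace zero on $F$, with the bilinear form $\Tr(\alpha\tilde\alpha)$. Let $W$ and $\caE$ be the trace-zero parts of $\pi_*\omega_F$ and $\pi_*\caO_F$. Then $H^0(W)=H^0(\omega_F)$, $\deg W=g-2$, and the trace gives $\caE\cong W^\vee\otimes\omega_{\mP^1}$. A line subbundle of $W$ of degree $l$ gives a section of $\omega_F\otimes\pi^*\caO(-l)$, so
\begin{equation}\label{eq-maroni}
3l\leq2g-2 .
\end{equation}

Write the elements of $V_k$ as $\omega=\alpha\,dy+\gamma\,dt$ with $\alpha,\gamma\in\caR$. The \emph{adjoint form} of $\omega,\tilde\omega$ is $(\alpha\tilde\gamma-\tilde\alpha\gamma)\,dy$, obtained by dividing $\omega\wedge\tilde\omega$ by $dt$. It is holomorphic on $F$, so
\begin{equation}\label{eq-iso}
\Tr(\alpha\tilde\gamma)=\Tr(\tilde\alpha\gamma).
\end{equation}

\begin{lemma}\label{lem-P}
The functions $\alpha$ span $\caR$. There are $\tau\in k(y)$ and $0\neq\psi\in\caR$ such that every $\omega\in V_k$ satisfies
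\[
\gamma=P\alpha:=(\tau+\psi)\alpha-\tfrac13\Tr(\psi\alpha).
\]
\end{lemma}
\begin{proof}
By (\ref{eq-iso}), the pairs $(\alpha,\gamma)$ span an isotropic subspace of the $4$-dimensional symplectic space $\caR^2$. It has dimension $2$, since by Lemma \ref{lem-CdF} not all wedge products vanish. Hence $V_k$ generates a subsheaf $\caV\subset\pi_*(\Omega^1_{S}|_F)$ of rank $2$, and $u\leq\deg\caV+2$.

Suppose that all the forms $\alpha\,dy$ lie in a line subbundle $\caL\subset W$, of degree $l$. By (\ref{eq-iso}), the kernel of $\caV\to\caL$ lies in $\caL^\perp\subset\caE$, which has degree $l-g$. Then $u\leq2l-g+2\leq\frac{g+2}3$ by (\ref{eq-maroni}), which is false.

So $\gamma=P\alpha$ for a symmetric endomorphism $P$ of $\caR$. The symmetric endomorphisms form a space of dimension $3$, and (\ref{eq-null}) below shows that those in the statement already fill it. Finally $\psi\neq0$, because otherwise all wedge products would vanish.
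\end{proof}

From now on we identify $\omega$ with $\alpha$, and $\caV$ with a subsheaf of $W$. Locally, the values of $\alpha\in\caR$ on the three sheets form a vector in $R=\{z\in\mC^3:\sum z_j=0\}$. Write them as $\zeta^j\alpha_++\zeta^{-j}\alpha_-$, with $\zeta=e^{2\pi i/3}$, and let $e_+,e_-$ be the corresponding basis of $R$. In this basis
\begin{equation}\label{eq-null}
P=\begin{pmatrix}\tau&\psi_-\\ \psi_+&\tau\end{pmatrix},
\end{equation}
and the adjoint form is given by
\begin{equation}\label{eq-adj}
\alpha P\tilde\alpha-\tilde\alpha P\alpha=\tfrac13\left(\tilde\alpha\Tr(\psi\alpha)-\alpha\Tr(\psi\tilde\alpha)\right)=(\alpha_+\tilde\alpha_--\alpha_-\tilde\alpha_+)\,(-\psi_+,\psi_-).
\end{equation}
We set $A=\psi_+\psi_-$ and $C=\psi_+^3+\psi_-^3$. These lie in $k(y)$, and $\psi^3-3A\psi=C$. Since $\psi$ is non-zero and of trace zero, it generates the function field of $F$ over $k(y)$.

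Under a change of coordinate $y\mapsto\tilde y(y,t)$, both $\psi$ and $dy+\tau\,dt$ are multiplied by $\tilde y'$. So $A$ and $C$ are rational sections of $T_{\mP^1}^2$ and $T_{\mP^1}^3$. Passing to the coordinate $y-y_0(t)$ replaces $\tau$ by $\tau+\dot y_0$.

The operator $\nabla\alpha=\dot\alpha-(P\alpha)'$ kills $V$, whose elements are closed. Hence it preserves $V_k$. For $h\in k(y)$ it satisfies
\begin{equation}\label{eq-nabla}
\nabla(h\alpha)=h\nabla\alpha+\dot h\alpha-h'P\alpha .
\end{equation}

\begin{definition}
Let $\caM\subset W$ be the line subbundle orthogonal to $\psi$. Put $b=\deg\caM$ and $a=\deg W/\caM=g-2-b$. Let $V_1=V_k\cap H^0(\caM)$, let $V_2$ be the image of $V_k$ in $H^0(W/\caM)$, and put $v_i=\dim_kV_i$. Let $\kappa$ be the rational section of $(W/\caM)^\vee$ defined by $\Tr(\psi\,\cdot\,)$.
\end{definition}

By (\ref{eq-adj}), the adjoint forms give a non-zero map $\bigwedge^2\caV\to\caM$, so $b\geq\deg\caV\geq u-2$. With (\ref{eq-hyp}) and (\ref{eq-maroni}) this gives
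\begin{equation}\label{eq-ab}
1\leq a\leq u-2-\epsilon,\qquad u-2\leq b<g-2 .
\end{equation}
Since $1\leq v_2\leq a+1<u$, we have $V_1\neq0$. Formula (\ref{eq-adj}) also shows that
\[
\kappa\cdot V_1\cdot V_2\subseteq H^0(\caM),
\]
the products being adjoint forms.

\begin{lemma}\label{lem-gaps}
Suppose that at some point no two vanishing orders of $V_1$ are consecutive. Then $\epsilon=0$, $v_2=a+1$ and $b=a+2(v_1-1)$. Moreover, successive vanishing orders of $V_1$ at that point differ by exactly $2$, and the adjoint forms have no common zero as sections of $\caM$.
\end{lemma}
\begin{proof}
At that point, the largest and smallest vanishing orders of the products in $\kappa V_1V_2$ differ by at least $2(v_1-1)+(v_2-1)$. They differ by at most $b$. Adding $v_2-1\leq a$, we get $2u-4\leq a+b=g-2$. By (\ref{eq-hyp}), all these inequalities are equalities. In particular one product does not vanish at the point, and another vanishes there to order $b$ and hence nowhere else.
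\end{proof}

\subsection{The singularities of $P$}

Fix a point $x$ of $\mP^1$ and a local coordinate $y$ vanishing along it. Elements of $\caR$ expand as Puiseux series in $y$ with coefficients in $R\otimes k$, and $\ord$ denotes the least exponent that occurs. Every coefficient is an eigenvector of the local monodromy. Put $\bn=(2,-1,-1)$ and $\bm=(0,1,-1)$. At a simple branch point we number the sheets so that integral exponents have coefficients along $\bn$, and half-integral ones along $\bm$. At a total branch point no exponent is an integer.

Writing $\psi=\psi_\bn\bn+\psi_\bm\bm$, the matrix of $P$ in the basis $\bn,\bm$ is
\begin{equation}\label{eq-nm}
\begin{pmatrix}\tau+\psi_\bn&-\frac13\psi_\bm\\-\psi_\bm&\tau-\psi_\bn\end{pmatrix},
\end{equation}
and $\caM$ is spanned by $(\psi_\bm,-3\psi_\bn)$. Note also that $\kappa$ has order $\kappa_x=\lfloor\ord\psi\rfloor$ at $x$.

\begin{definition}
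We say that $x$ is of type
\begin{itemize}
\item[(T)] if $\ord\tau\geq1$ and $\ord A\geq1$, with $\ord A\geq2$ if $x$ is a total branch point;
\item[(U)] if it is neither of type (T) nor a branch point, and $\tau,\psi$ are regular;
\item[(R)] if it is a simple branch point, $\tau,\psi$ are regular, and $\psi(0)=\tau(0)\bn\neq0$;
\item[(E)] if it is not a total branch point, $P$ has order $1-w<0$ and non-nilpotent leading coefficient, and the vanishing orders of $V_1$ are congruent modulo $w$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop-local}
Every point is of one of these four types.
\end{proposition}
\begin{proof}
Let $\widehat V$ be the space of all Puiseux series $p$ such that $p'\in V_k$ and whose constant term is invariant under the local monodromy. Its elements have order $\geq0$, and $V_k$ corresponds to those of positive order. Since the forms in $V$ are closed, $\widehat V$ is stable under
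\[
D=\partial_t-P\,\partial_y .
\]

We will use the following observation. Choose a basis $e_1,e_2$ of $R$ and a number $\sigma\geq0$, and give \emph{level} $\ell$ to $y^{\ell+\sigma}e_1$ and $y^\ell e_2$. Suppose that $P$ increases levels by at least $1-w$, where $w>0$, and let $P_0$ be the matrix of its part of degree exactly $1-w$. If $p$ has level $\ell$ and leading vector $(z_1,z_2)$, then $Dp$ has level at least $\ell-w$, and its component of level $\ell-w$ is
\begin{equation}\label{eq-chain}
-P_0\left((\ell+\sigma)z_1,\ \ell z_2\right).
\end{equation}

Assume that $x$ is not of type (T). We proceed in three steps.

\medskip\noindent\textit{Step 1: the leading coefficient of $P$ is not nilpotent.}

Otherwise, by (\ref{eq-null}), we may assume that $\ord\psi_+$ is smaller than both $\ord\psi_-$ and $\ord\tau$. Then $x$ is not a simple branch point, since there the monodromy exchanges $\psi_+$ and $\psi_-$. Define $w$ and $\sigma$ by
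\[
1-w=\min\left(\ord\tau,\tfrac12\ord A\right),\qquad\sigma=1-w-\ord\psi_+>0 .
\]
As $x$ is not of type (T), $w\in\frac12\mZ$ is positive, and $w\geq1$ unless $x$ is a total branch point. In the basis $e_+,e_-$ we have
\[
P_0=\begin{pmatrix}\tau_0&c_-\\c_+&\tau_0\end{pmatrix},\qquad c_+\neq0,\quad(\tau_0,c_-)\neq(0,0).
\]
The $e_-$-component of an element of $\widehat V$ has non-negative order. By (\ref{eq-chain}), an element of level $\ell\leq0$ therefore has either $\ell=-\sigma$ and leading vector $e_+$, or $\ell=0$ and leading vector $e_-$. In both cases it has a non-zero constant term. So $V_k$ corresponds to the elements of positive level. The non-zero elements of $V_1$ have leading vector $e_+$.

Suppose that $\det P_0=0$. Then $\tau_0\neq0$, and (\ref{eq-chain}) sends $e_+$ to a non-zero multiple of $(\tau_0,c_+)$. It multiplies this last vector by $-(2\ell+\sigma)\tau_0$. Applying $D$ repeatedly to an element of $V_1$, we reach a level $\leq0$ with both components of the leading vector non-zero. This is impossible.

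So $P_0$ is invertible, and $D$ maps the leading vectors of each level $\ell>0$ injectively to those of level $\ell-w$. Iterating, we must arrive at level $0$ or $-\sigma$. Hence $\widehat V$ contains constant terms, so $x$ is not a branch point and $w\geq1$. Moreover $V_k$ has exactly $u$ levels, each with a single leading direction, and they lie in $w\mZ\cup(-\sigma+w\mZ)$.

Let $\caP$ be the set of those levels with leading direction $e_+$, and $\caN\subset\mZ_{>0}$ the set of the others. By (\ref{eq-chain}), $\caP-w\subseteq\caN\cup\{0\}$, so both sets are non-empty. Put $I=\max\caN$ and $J=\max\caP-w\leq I$. An element of level $I$ gives a non-zero section of $W/\caM$ vanishing to order $I-1$. By (\ref{eq-adj}), its adjoint form with an element of level $J+w$ is non-zero and vanishes to order $I+J-1$. Thus $a\geq I-1$ and $b\geq I+J-1$, that is,
\begin{equation}\label{eq-IJ}
2u\geq2I+J+2+\epsilon .
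\end{equation}

If $w\in\{1,2\}$, all levels are integers, so $u\leq\max(I,J+2)$. Then (\ref{eq-IJ}) gives $J\leq2-\epsilon$ and $u\leq4-\epsilon$. For any other $w$, the set $\caN$ lies in two classes modulo an integer $\geq3$, one of them the zero class. So it has at most $\frac{2X+1}3$ elements in $[1,X]$, and $u\leq\frac{2I+1}3+1+\frac{2J+1}3$. Then (\ref{eq-IJ}) gives $I\leq4-3\epsilon$ and $u\leq7-4\epsilon$. Both conclusions contradict (\ref{eq-hyp}).

\medskip\noindent\textit{Step 2: the vanishing orders of $V_1$.}

Now take $\sigma=0$ and $1-w=\ord P$. We have $w>0$ because $x$ is not of type (T). Since $P_0$ is a non-nilpotent $2\times2$ matrix, $P_0z\neq0$ implies $P_0^iz\neq0$ for all $i$. Hence (\ref{eq-chain}) shows:
\begin{quote}
$(*)$ if the leading vector of $p\in\widehat V$ is not killed by $P_0$, then $\ord p\in w\mZ$, and $x$ is not a total branch point.
\end{quote}
We claim that $x$ is not a total branch point and that the orders of $V_1$ are congruent modulo $w$. Let $z$ be the leading vector of a generator of $\caM$. If $P_0z\neq0$, the claim is $(*)$.

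Suppose that $P_0z=0$. On $\caM$ the operator $P$ is multiplication by $\tau+\psi$. If no coordinate of $z$ were zero, the coefficients of $y^{1-w}$ in $\tau$ and $\psi$ would both vanish. So we may take $z=\bm$, and these coefficients are $\tau_0\neq0$ and $\tau_0\bn$. As $z$ is an eigenvector of the monodromy, $x$ is not a total branch point.

We now use levels for the basis $\bn,\bm$, with $\sigma=\ord\psi_\bm-\ord\psi_\bn>0$. This is finite because $\psi$ separates the sheets. If $c$ is the leading coefficient of $\psi_\bm$, then (\ref{eq-nm}) gives the new leading matrix
\[
\begin{pmatrix}2\tau_0&-c/3\\0&0\end{pmatrix}.
\]
It sends the leading vector $(c,-3\tau_0)$ of $\caM$ to $(3c\tau_0,0)$. So if $p'\in V_1$ is non-zero, each application of $D$ lowers the order of the $\bn$-component by exactly $w$, until that order is $0$. Therefore $\ord p+\sigma\in w\mZ$, which proves the claim.

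In particular $w\in\frac12\mZ$. If $w>1$, then $x$ is of type (E). If $w=\frac12$, it is a simple branch point with $\ord\psi_\pm=\frac12$ and $\ord\tau\geq1$, so it is of type (T), which we excluded. If $w=1$, then $x$ is of type (U), or else it is a simple branch point. In the latter case it is of type (R) provided that $P_0\bm=0$.

\medskip\noindent\textit{Step 3: if $x$ is a simple branch point with $w=1$, then $P_0\bm=0$.}

Otherwise, by $(*)$, no element of $\widehat V$ has half-integral order. So all leading vectors are multiples of $\bn$, and $V_k$ has $u$ distinct integral orders. The leading vector of $\psi$ is orthogonal to that of $V_1$, so $\psi(0)=0$ and $P_0$ is a non-zero scalar.

Let $\alpha\in V_k$ have maximal order. Then $\ord\alpha\geq u-1\geq a+1$, so $\alpha\in V_1$. The orders of $\nabla\alpha$ and $\nabla^2\alpha$ are $\ord\alpha-1$ and $\ord\alpha-2$. If both were in $V_1$, we would have $\nabla\alpha=h\alpha$ with $h'\neq0$. Then (\ref{eq-nabla}) would give $(\tau+\psi)\alpha\in k(y)\alpha$, which is absurd. So one of them has a non-zero adjoint form with $\alpha$. This form vanishes to order at least $2u-4\geq g-2>b$, a contradiction.
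\end{proof}

By Lemma \ref{lem-gaps}, there are no points of type (E) if $\epsilon\geq1$. The next result is needed only for $\epsilon=0$.

\begin{proposition}\label{prop-exc}
Suppose that there is a point of type (E). Then $\epsilon=0$, $b\geq a+2$, and $\ord\psi<1$ at every point of $\mP^1$. There are at most two points of type (E). At each of them $\ord\tau=\ord\psi_\pm=-1$, and $\det P=\tau^2-A$ has at most a simple pole. If the point is a branch point, $\det P$ is regular there.
\end{proposition}
\begin{proof}
Lemma \ref{lem-gaps} applies at each point of type (E). The adjoint forms have no common zero, so (\ref{eq-adj}) gives $\ord\psi<1$ everywhere.

We first exclude $v_1=1$. In that case $b=a=u-2$, so $V_k=H^0(\caV)$ and $\caV\cong\caO(d_1)\oplus\caO(d_2)$, with $d_1\geq d_2\geq0$ and $d_1+d_2=a$. Choose an affine coordinate $y$ vanishing at a point of type (E). If $\alpha$ and $y\alpha$ both lie in $V_k$, then by (\ref{eq-nabla})
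\[
P\alpha=y\nabla\alpha-\nabla(y\alpha)
\]
is a section of $\caV$ on the affine line. If $d_2\geq1$, such $\alpha$ generate $\caV$ there. So the eigenvalues of $P$ are regular at $y=0$, contrary to the definition of type (E).

If $d_2=0$, let $\alpha,y\alpha,\dots,y^a\alpha$ be a basis of $V'=H^0(\caO(a))$. By (\ref{eq-nabla}),
\[
\nabla(y^2\alpha)=2y\nabla(y\alpha)-y^2\nabla\alpha .
\]
The components of the three terms $\nabla(y^i\alpha)$ in the summand $\caO$ lie in $k$, so they vanish. Hence $P\alpha\in k(y)\alpha$ and $V'$ is stable under $\nabla$. It is therefore spanned by elements of $V$, and their wedge products vanish. By Lemma \ref{lem-CdF}, the triple cover given by $y$ factors through a map of degree at least $2$ onto an irrational curve. This is impossible.

So $v_1\geq2$ and $b\geq a+2$. Since $V_2$ is complete, the moving part of $V_1$ has degree at most $b-a=2(v_1-1)$. Its total ramification weight is thus at most $v_1(v_1-1)$. Each point of type (E) has weight $\binom{v_1}2$, so there are at most two.

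At such a point two orders of $V_1$ differ by $2$, so $w=2$. If $P_0$ were invertible, $(*)$ would give $\ord\alpha\geq1$ for all $\alpha\in V_k$. The functions $\gamma$ are regular, so all adjoint forms would vanish at the point. Hence $P_0$ has rank one, and (\ref{eq-null}) gives the stated orders.

Suppose finally that the point is a simple branch point. The leading vector of $\psi$ is a multiple of $\bn$, so the sections of $\caM$ have half-integral order, and some adjoint form has order $-\frac12$. Hence some $\alpha\in V_k$ has order $-\frac12$. Cramer's rule for (\ref{eq-nm}) gives
\[
\det P\cdot\alpha_\bm=(\tau+\psi_\bn)\gamma_\bm+\psi_\bm\gamma_\bn=O(y^{-1/2}),
\]
so $\det P$ is regular.
\end{proof}

\section{The characteristic form and the main theorems}\label{sect-char}

We now pass from the local description of $P$ to its global shape. Note first that $A\neq0$. Otherwise there would be no points of type (R) or (E). Then $Z=\partial_t-\tau\partial_y$ would be a holomorphic vector field on $\mP^1\times T$ tangent to the whole branch locus, and $f$ would be isotrivial.

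\subsection{A closed rational form}

Put $\lambda=\sqrt A$ and $\theta=dy+\tau\,dt$. Define an involution $*$ on $1$-forms by $*\theta=\lambda\,dt$ and $*dt=\theta/\lambda$. Its eigenforms define the characteristics of the system $\dot p=Pp'$. Explicitly,
\begin{equation}\label{eq-star}
*dt=\frac1\lambda\,dy+\frac\tau\lambda\,dt,\qquad *dy=-\frac\tau\lambda\,dy+\frac{A-\tau^2}\lambda\,dt .
\end{equation}

\begin{definition}
Set $K=\dfrac C{2\lambda^3}$ and $L=\log\dfrac{K-1}{K+1}$. The \emph{characteristic form} of the family is $\beta=*dL$.
\end{definition}

This makes sense because the discriminant $\Delta=C^2-4A^3$ is non-zero. The form $\beta$ does not depend on the coordinate $y$ or on the sign of $\lambda$. It is thus a meromorphic $1$-form on $\mP^1\times T$.

For a point $x$, let $r_x\in\{0,1,2\}$ be its multiplicity in the branch divisor. Since $y^{-\kappa_x}\psi$ is regular, comparing discriminants gives
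\[
\ord\Delta=6\kappa_x+r_x+2s_x,\qquad s_x\in\mZ_{\geq0}.
\]
We have $\sum\kappa_x=-a$, $\sum r_x=2g+4$ and $\sum\ord\Delta=12$. Hence
\begin{equation}\label{eq-s}
s:=\sum s_x=2a-b+2 .
\end{equation}
Write $o_x=\ord A$, and let $\nu_x\geq0$ be the order of the pole of $K$ (zero if there is none). Considering separately the cases $\ord\psi_+=\ord\psi_-$ and $\ord\psi_+\neq\ord\psi_-$, we find
\begin{equation}\label{eq-nu}
\nu_x=\tfrac32o_x-3\ord\psi .
\end{equation}
In a coordinate vanishing along $x$ we have $\dot L=O(y^{\nu_x})$ and $L'=O(y^{\nu_x-1})$. Finally, let $E\leq2$ be the number of points of type (E).

\begin{proposition}\label{prop-closed}
The form $\beta$ is closed.
\end{proposition}
\begin{proof}
Write $d\beta=\rho\,dy\wedge dt$. We claim that $\ord\rho\geq-2s_x$ at the points of type (E), and that
\begin{equation}\label{eq-rho}
\ord\rho\geq-3\kappa_x-2s_x
\end{equation}
at all other points. By Proposition \ref{prop-local} there are three cases.

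\emph{(i) Type (R), type (E), or type (U) with $o_x=0$.} Here the coefficients in (\ref{eq-star}) are regular, by Proposition \ref{prop-exc} in the case of type (E). Also $K$ is regular, and $K^2-1$ has order $\mu=r_x+2s_x$. Thus
\begin{equation}\label{eq-log}
\beta=\pm\mu\,\frac{*dy}y+(\text{regular}).
\end{equation}
So $\ord\rho\geq-2$, and $\rho$ is regular if $\mu=0$. If $r_x=1$, then $(A-\tau^2)/\lambda$ vanishes at $x$. In that case $\beta=\pm\mu\,dy/y+(\text{regular})$, and $\rho$ is again regular. In all cases $\ord\rho\geq-2s_x$. Since $\kappa_x=0$ for the points of type (R) and (U) considered here, the claim holds.

\emph{(ii) Type (U) with $o_x\geq1$.} The coefficients of $\beta$ are $O(y^{\nu_x-1-o_x/2})$. By (\ref{eq-nu}), $\ord\rho\geq o_x-2-3\kappa_x$, which gives (\ref{eq-rho}) if $o_x\geq2$. If $o_x=1$, then $\kappa_x=0$ and $\nu_x=\frac32$, so $\beta$ is regular.

\emph{(iii) Type (T).} The field $Z$ is holomorphic near $x$ and tangent to it. So we may choose the local coordinate with $\tau=0$, and then
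\[
\beta=\lambda^{-1}\dot L\,dy+\lambda L'\,dt .
\]
If $o_x\geq2$, the coefficient of $dy$ and the function $\rho$ both have order at least
\begin{equation}\label{eq-T}
\nu_x-\tfrac12o_x=o_x-3\ord\psi .
\end{equation}
This is at least $-3\kappa_x$, because $\ord\psi-\kappa_x\leq\frac23$.

If $o_x=1$ and $x$ is a simple branch point, then $\kappa_x=0$ and $K=O(y^{1/2})$, so $\beta$ is regular. If $o_x=1$ and $x$ is not a branch point, then $\kappa_x\leq0$ and $\nu_x=\frac32-3\kappa_x$. The coefficient of $dt$ has order exactly $1-3\kappa_x$, and that of $dy$ has at least this order. So $\rho$ has order exactly $-3\kappa_x$. This proves the claim.

Since $\kappa_x=-1$ at the points of type (E), summing over all points and using (\ref{eq-s}) gives
\[
\sum_x\ord\rho\geq3a-2s-3E=2b-a-4-3E .
\]
If $E=0$, then (\ref{eq-ab}) gives $2b-a\geq u-2+\epsilon\geq3$. If $E>0$, then $a+b\geq12$ and $b-a\geq2$, so $2b-a\geq9$. In both cases the sum is at least $-1$. A non-zero rational differential on $\mP^1$ has degree $-2$, so $\rho=0$.
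\end{proof}

\subsection{The classification and its consequences}

\begin{theorem}\label{thm-class}
Let $f$ be a non-isotrivial fibration of genus $g\geq5$ with trigonal general fibre. Suppose that $u_f>\frac g2+1$, or that $u_f=\frac g2+1$ and $g\geq14$. Then, over some disc in $B$, $f$ is a family of the form (\ref{eq-CD}).
\end{theorem}
\begin{proof}
We compute the residues of the restriction of $\beta$ to $\mP^1$, following the three cases of the previous proof.

In case (i), suppose that $\mu>0$. Since $\beta$ is closed, the coefficient of $dt$ in (\ref{eq-log}) has no pole. Hence
\begin{equation}\label{eq-charcurve}
(A-\tau^2)/\lambda\ \text{ vanishes at }x,
\end{equation}
and the residue is $\pm\mu$. At a point of type (R), choose the sign of $\lambda$ so that $\lambda(0)=\tau(0)=\psi_\pm(0)$. Then $K(0)=1$ and $*dy=-dy$ at $x$, so the residue is $-\mu\leq-1$.

In case (ii) there is no pole. We have seen this for $o_x=1$. For $o_x\geq2$, write $\beta=\beta_1\,\theta+\beta_2\,dt$, where $\beta_2=\lambda L'$ is regular. Closedness reads $\dot\beta_1=(\tau\beta_1)'+\beta_2'$. Since $\tau(0)\neq0$, this forces $\beta_1$ to be regular.

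At the points of type (T) we have $r_x\leq o_x$, and the zeros of $A$ have total multiplicity $4+2E$. So there are at least $2g-3E$ points of type (R). By (\ref{eq-s}) and (\ref{eq-ab}), $2s\leq g+2$. Hence the residues at the points not of type (T) add up to at most
\[
-(2g-3E)+2s+E\leq-g+2+4E<0 .
\]

By the residue theorem there is a point $x_0$ of type (T) with non-zero residue. By case (iii) it has $o_{x_0}\geq2$, and (\ref{eq-T}) gives $\ord\psi\geq1$ at $x_0$. Proposition \ref{prop-exc} now shows that $E=0$. So $\tau$ and $A$ are regular everywhere.

Since $\sum\kappa_x=-a<0$, the function $\psi$ has a pole at some point $x_\infty$, necessarily of type (T). There $o_{x_\infty}\geq2$, since otherwise case (iii) would give $\rho\neq0$. Thus $A$ has double zeros at $x_0$ and $x_\infty$, and no other zeros. By (\ref{eq-nu}), $K$ is regular at $x_0$ and has a pole at $x_\infty$.

Using the flow of $Z$, choose a global coordinate $y$ with $\tau=0$. The points $x_0$ and $x_\infty$ become constant, and we place them at $0$ and $\infty$. After reparametrizing $t$ we may take $\lambda=y$. Then $K$ is a non-constant polynomial in $y$. By (\ref{eq-charcurve}), each non-zero root $y_0(t)$ of $K^2-1$ satisfies $\dot y_0=\pm y_0$. Therefore
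\[
\frac{K-1}{K+1}=\frac{\Phi(ye^t)}{\Psi(ye^{-t})},\qquad\Phi,\Psi\in\mC(z),\quad\Phi(\infty)=\Psi(\infty)=1 .
\]
The branch points other than $0,\infty$ are roots of $K^2-1$. If $\Phi$ or $\Psi$ were constant, they would all move by the same rescaling, and $f$ would be isotrivial. So both are non-constant.

For general $t$, the equation $\Phi(ye^t)=\Psi(ye^{-t})$ has no solution $y\in\mC^*$. Hence the curve $\Phi(z_1)=\Psi(z_2)$ in $(\mC^*)^2$ is a union of lines $z_1=c_iz_2$. Their number is $N=\deg\Phi$, and $\Phi(c_iz)=\Psi(z)$ for each $i$. So $\Phi$ is invariant under $N$ distinct rescalings, which must be the $N$-th roots of unity. Thus $\Phi$ is a M\"obius function of $z^N$, and $\Psi(z)=\Phi(c_1z)$.

Substituting in $K=(\Psi+\Phi)/(\Psi-\Phi)$ shows that $K$ is a $k$-linear combination of $y^N$, $1$ and $y^{-N}$. As $K$ is a polynomial, $K=k_1(t)y^N+k_0(t)$. Finally, $\psi/y$ generates the function field of $F$ over $k(y)$ and satisfies
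\[
(\psi/y)^3-3(\psi/y)-2k_0(t)=2k_1(t)\,y^N .
\]
The cubic on the left has distinct roots, because $f$ is not isotrivial. An affine change of $\psi/y$ and a rescaling of $y$ give (\ref{eq-CD}).
\end{proof}

\begin{theorem}\label{thm-main}
Let $f:S\to B$ be a non-trivial fibration of genus $g$ whose general fibre is trigonal. Then $q_f\leq\frac g2+1$. If $g\geq13$, then $q_f\leq\frac{g+1}2$.
\end{theorem}
\begin{proof}
If $f$ is isotrivial, (\ref{eq-xiao}) holds by Serrano's results \cite{Se} (see \cite[Introduction]{BGN}). If $g\leq4$, Beauville's bound gives $q_f\leq g-1\leq\frac g2+1$. In the remaining cases, if either assertion failed, then $u_f\geq q_f$ would satisfy the hypothesis of Theorem \ref{thm-class}. Lemma \ref{lem-CD} below would then give $2q_f\leq g$, a contradiction.
\end{proof}

\begin{remark}
The first bound is attained by Pirola's example of genus $4$. The second cannot be lowered by more than $1$. Indeed, fix a simply branched triple cover $Y\to\mP^1$ of genus $h\geq2$. Pull it back by the double cover of $\mP^1$ branched at one of its branch points and at a moving point. This gives a non-isotrivial trigonal family of double covers of $Y$, with $g=2h+1$ and, after completing it to a fibration, $q_f\geq\frac{g-1}2$. We do not know whether (\ref{eq-xiao}) can fail for trigonal fibrations of genus $6$, $8$, $10$ or $12$.
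\end{remark}

\section{Appendix: the cyclic families}

The eigenspace decomposition below is classical, and the computation of the unitary part is of the kind carried out in \cite{CD,Lu}. We include it to make the proof of Theorem \ref{thm-main} self-contained. The curve (\ref{eq-CD}) has genus $N-2$ if $3\mid N$, and $N-1$ otherwise.

\begin{lemma}\label{lem-CD}
Suppose that, over some disc, $f$ is a family (\ref{eq-CD}) of genus $g\geq5$ with $c$ non-constant. Then $u_f=2\lfloor N/3\rfloor$ if $3\nmid N$, and $u_f=\frac23N-1$ if $3\mid N$. On the other hand, $2q_f\leq g$.
\end{lemma}
\begin{proof}
The group $\mZ/N$ decomposes $H^1(F_t,\mC)$ into flat eigenspaces $H_j$, for $0<j<N$. The space $H_j^{1,0}$ is spanned by the forms $x^i\,dx/y^j$ with $0\leq i<3j/N-1$, and $H_j^{0,1}$ is conjugate to $H_{N-j}^{1,0}$. So $H_j$ is of pure type $(1,0)$ for $j\geq\frac23N$, and of pure type $(0,1)$ for $j\leq\frac13N$.

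For $\frac13N<j<\frac23N$, the space $H_j^{1,0}$ is spanned by $dx/y^j$. Its derivative with respect to $c$ is $\frac jN\,dx/((x-c)y^j)$, whose only pole lies over $x=c$. The cup product of this form with the holomorphic form $dx/y^{N-j}$ is a non-zero multiple of the residue of $dx/(x(x-1)(x-c))$ at $x=c$. So it is non-zero, and $H_j^{1,0}$ is not flat. The unitary summand is invariant under the group, so it equals $\bigoplus_{j\geq2N/3}H_j$. This gives $u_f$.

The image of $H^1(S,\mathbb Q)$ in $H^1(F_t,\mathbb Q)$ has dimension $2q_f$. It lies in the sum of the unitary summand and its conjugate, that is, in the sum of the $H_j$ with $j/N\notin(\frac13,\frac23)$. Being rational, it also lies in all Galois conjugates of this sum. Hence it involves only characters whose order $d$ is such that no integer prime to $d$ lies in $(\frac d3,\frac{2d}3)$.

For $d=2$ the integer $1$ lies in this interval. For odd $d\geq5$ take $\frac{d-1}2$. For $d\geq8$ divisible by $4$ take $\frac d2-1$, and for $d\geq14$ with $d\equiv2\pmod4$ take $\frac d2-2$. So only $d=3,4,6,10$ can occur. They require $d\mid N$, and they contribute at most $1,2,2,4$ to $q_f$ respectively.

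Since $g\geq5$, we have $N\geq7$. For $N=10$ and $N=12$ we get $q_f\leq4$ and $q_f\leq5$, with $g=9$ and $g=10$. For the other values $N<20$ we get $q_f\leq3$ and $g\geq6$. For $N\geq20$ we get $q_f\leq9$ and $g\geq18$. In every case $2q_f\leq g$.
\end{proof}

In particular, the trigonal families of genus $g\geq5$ with $u_f>\frac g2+1$ are exactly the families (\ref{eq-CD}) with $N=9$, $N=10$ or $N\geq12$.

\end{document}
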